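\documentclass[prd]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nc}{N_c}
\newcommand{\nf}{N_f}
\newcommand{\K}{{\cal K}}
\newcommand{\Pf}{P_{\rm free}}

\begin{document}

\title{Hadron production in electron-positron annihilation at finite 't Hooft coupling in the D3/D7 system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the hadronic vacuum polarization of ${\cal N}=4$ $SU(\nc)$ super Yang-Mills theory with $\nf\ll\nc$ massive quark flavors beyond the limit of infinite 't Hooft coupling $\lambda$. We first derive two sum rules for the hadron production ratio $R(s)$ that hold in the planar limit for every $\lambda$. One gives the hadronic contribution to the electromagnetic coupling at high momentum. The other gives the contribution to the anomalous magnetic moment of a lepton much lighter than the mesons, which is the free-quark value multiplied by exactly $1+3\lambda/8\pi^2$. Both agree with a two-loop calculation and with the known holographic result. We then show that locality of the D7-brane action fixes the $1/\lambda$ correction to the polarization function up to five constants, and we determine all of them. This yields in closed form the first string correction to the masses and decay constants of the whole tower of vector mesons that appears in $R(s)$ at strong coupling.
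\end{abstract}

\maketitle

\section{Introduction}

The strong interactions affect the running of the electromagnetic coupling $\alpha$, and the anomalous magnetic moment of the muon $a_\mu$, mainly through the function
\be
R(s)=\frac{\sigma(e^+e^-\to {\rm hadrons})}{\sigma(e^+e^-\to\mu^+\mu^-)}=12\pi\,{\rm Im}\,\Pi_q(s+i\epsilon),
\ee
where $\Pi_q$ is the hadronic vacuum polarization. Both observables are integrals of $R(s)$ that include energies at which perturbation theory fails. It is therefore useful to have an interacting four-dimensional gauge theory in which they can be computed.

Pati\~no and Toledo S\'anchez \cite{PT} obtained $\Pi_q$ in closed form in the theory dual to the D3/D7 system \cite{KK}, at infinite 't Hooft coupling $\lambda$, and used it to estimate $a_\mu$. Its poles are the vector mesons of \cite{KMMW}, whose decay constants were found in \cite{HYS}. Later estimates of $a_\mu$ use models designed to resemble QCD \cite{models}, again with a two-derivative bulk action. To our knowledge the corrections in $1/\lambda$ to the D3/D7 result have not been computed. A direct calculation would require the higher-derivative D7-brane action in the presence of Ramond-Ramond flux.

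Supersymmetric localization \cite{Pestun} does reach finite coupling. It has been matched to the D3/D7 free energy on a sphere at $\lambda=\infty$ \cite{KRU}. Together with flat-space amplitudes it fixes string corrections to four-point functions of \emph{massless} flavors \cite{Chester,BCF,GS,ACHZ}, a strategy that goes back to \cite{BCPW}. The work closest to ours is that of Fernandes, Gon\c calves and Komatsu \cite{FGK}, who obtained an exact spectral sum rule on the Coulomb branch of ${\cal N}=4$ super Yang-Mills (SYM) theory. Their argument uses a large-charge limit and assumes that it commutes with an integration. Our sum rule (\ref{SR1}) is the analogue of theirs for the electromagnetic current of massive quarks, and is derived in a different way.

In this work we obtain two sum rules for $R(s)$ that are exact in $\lambda$, Eqs.~(\ref{SR1}) and (\ref{SR2}). We then use them to find the complete $1/\lambda$ correction to the function of \cite{PT}, Eq.~(\ref{main}), and to its poles and residues, Eq.~(\ref{spec}). For the sum rules we make the usual assumptions that the regularization respects supersymmetry and general covariance, and that massive quarks decouple at low energy. For the $1/\lambda$ correction we also assume the gauge/gravity correspondence.

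\section{$R(s)$ in the gauge theory}

We consider ${\cal N}=4$ $SU(\nc)$ SYM, at the origin of its moduli space, coupled to $\nf$ fundamental hypermultiplets of mass $m$ and unit electric charge. We keep the terms of order $\nc\nf$, that is, planar diagrams with one quark loop. With $g^2=\lambda/16\pi^2$ and $R_\infty=\frac32\nc\nf$, we write
\be
\Pi_q(q^2)-\Pi_q(0)=\frac{\nc\nf}{8\pi^2}P(q^2),\qquad
P(q^2)=\frac{q^2}{R_\infty}\int\frac{R(s)\,ds}{s(s-q^2)} .
\ee
For free quarks $R=R_\infty\sqrt{1-4m^2/s}$. Then $\Pf'(0)=1/6m^2$, and $\Pf(-Q^2)\to 2-\ln (Q^2/m^2)$ at large $Q^2$.

To leading order in $\alpha$ the photon is a background field. It belongs to an off-shell ${\cal N}=2$ vector multiplet $V=(W,\chi,F_{\mu\nu},Y)$, where $\chi$ is the gaugino, $Y$ is an auxiliary triplet, and the value of the complex scalar $W$ is the quark mass. Let $\Gamma=-\ln Z$, regarded as a functional of $V$ and of a conformally flat metric. Let $S_M=\int\frac14F^2+\dots$ be the superconformal Maxwell action. We will use three properties.

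(i) At a momentum $p$ with $p^2\neq0$ the eight supercharges generate a Clifford algebra, and the $8+8$ components of $V$ form its irreducible module. By Schur's lemma, any quadratic functional invariant under supersymmetry and translations is $S_M$ with its kernel multiplied by a function of $p$. This function is even, since the bilinear form is symmetric. Lorentz invariance is not needed for this statement. For the expansion of $\Gamma$ around $W=m$ in flat space, the function is $\Pi_q$.

(ii) For large $W$, $\Gamma$ has a local expansion $\Gamma_2+\Gamma_4+\dots$ in the number of derivatives, where $F$ and $Y$ count as one derivative and $\chi$ as one half. Indeed, integrating out the quarks produces local operators of the ${\cal N}=4$ theory, with coefficients that are local in the background. At first order in $\nf$ only their one-point functions enter, and on a conformally flat space these vanish for all primaries except the identity.

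(iii) The only part of the Weyl anomaly that depends on $V$ is proportional to $S_M$. Its coefficient is the flavor central charge, which is fixed by an 't Hooft anomaly and is independent of $\lambda$ \cite{AFGJ}. The running of $\lambda$ is itself of order $\nf$, so it multiplies an expectation value in the pure ${\cal N}=4$ theory, which does not depend on $V$. The same holds for the anomaly of the $U(1)$ R-symmetry.

\subsection{The partition function on the sphere}

A sphere of radius $r_0$ admits a supersymmetric background with $W=m$ and $Y\propto m/r_0$, on which $S_M=4\pi^2\hat m^2$ with $\hat m=mr_0$. Localization gives \cite{Pestun,KRU}
\be
\Gamma_{S^4}=-\nc\nf\,\langle\K(a+\hat m)\rangle+c_0+c_2\hat m^2,\qquad
\K(a)=\sum_{n\geq1}\left[\frac{a^2}{n}-n\ln\left(1+\frac{a^2}{n^2}\right)\right].\label{loc}
\ee
Here $c_0$ and $c_2$ depend on the scheme. The average is taken with the density $\sqrt{4g^2-a^2}/2\pi g^2$, so that $\langle a^2\rangle=g^2$. We have $\K=O(a^4)$ at small $a$, and $\K=\frac12a^2\ln a^2+(\gamma_E-\frac12)a^2+\frac16\ln a+O(1)$ at large $a$. Hence
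\be
\langle\K(a+\hat m)\rangle=\tfrac12\hat m^2\ln\hat m^2+(\gamma_E-\tfrac12)\hat m^2+\left(\tfrac16+g^2\right)\ln\hat m+O(1),\qquad \hat m\to\infty.\label{largem}
\ee
At small $\hat m$ we need $f(g)\equiv\langle\K''\rangle$. Using $\K''(a)=2\int_0^\infty dt\,t(1-\cos2at)/\sinh^2t$ we find
\be
f(g)=2\int_0^\infty\frac{t\,dt}{\sinh^2t}\left[1-\frac{J_1(4gt)}{2gt}\right]
=\sum_{n\geq1}(-1)^{n+1}\binom{2n+2}{n+1}\zeta(2n+1)\,g^{2n},\label{f}
\ee
where the series converges for $g<1/2$. It is a sum over poles of $\pi g^{2s}\zeta(2s+1)\Gamma(2s+3)/[\Gamma(s+2)^2\sin\pi s]$, whose only poles with ${\rm Re}\,s\leq0$ are $s=0$ and $s=-1$. The moments of the density also give $\langle\K''''\rangle=d^2(g^2f)/d(g^2)^2$. At large $g$, up to terms smaller than any power,
\be
f=\ln g^2+2\gamma_E+1+\frac{1}{12g^2},\qquad \langle\K''''\rangle=\frac1{g^2}.\label{flarge}
\ee

\subsection{The running of the electromagnetic coupling}

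Consider $D=\Gamma-\Gamma_{\rm free}$. By (iii), its $V$-dependent part is Weyl invariant. In the massless theory the two-point functions of the current multiplet at separated points are fixed by the central charge. The quadratic part of $D$ around $V=0$ is therefore a contact term, which must be $c_{UV}S_M$ for some constant $c_{UV}$. At large $W$, the two-derivative part of $D$ comes from a prepotential that is homogeneous of degree two, so it is $c_{IR}S_M$.

In flat space $c_{IR}$ and $c_{UV}$ are the values of $\Pi_q-\Pi_q^{\rm free}$ at $q^2=0$ and at $q^2\to-\infty$. On the sphere, $4\pi^2c_{IR}$ and $4\pi^2c_{UV}$ are the coefficients of $\hat m^2$ in $D$ at large and at small $\hat m$. The constant $c_2$ cancels in their difference, and (\ref{loc}) and (\ref{largem}) give $4\pi^2(c_{IR}-c_{UV})=\frac12\nc\nf f$. This is the first sum rule,
\be
\lim_{Q^2\to\infty}\left[\frac{Q^2}{R_\infty}\int\frac{R(s)\,ds}{s(s+Q^2)}-\ln\frac{Q^2}{m^2}\right]=f(g)-2 .\label{SR1}
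\ee

\subsection{The slope at zero momentum}

We now turn to $\Gamma_4$. Take $W=me^\sigma$ with $\sigma$ real, and set the other components of $V$ to zero. The Weyl variation of $\Gamma_4$ does not depend on $\sigma$, so $\Gamma_4$ is a dilaton action of the type classified in \cite{KS}. Up to terms independent of $\sigma$,
\be
\Gamma_4=\kappa_1\int\left(\sigma\Delta_4\sigma+2{\cal Q}\sigma\right)+\kappa_2\int e^{-2\sigma}\left[\left(\Box-\tfrac16{\cal R}\right)e^\sigma\right]^2 .\label{dil}
\ee
Here ${\cal R}$ is the scalar curvature, $\Delta_4$ is the Paneitz operator, equal to $\Box^2$ in flat space, and ${\cal Q}$ is the associated curvature, with $\int_{S^4}{\cal Q}=16\pi^2$. The terms containing $Y$ are Weyl invariant, and hence unchanged by a constant rescaling of $V$. The coefficient of $\ln\hat m$ in $\Gamma_{S^4}$ is thus $32\pi^2\kappa_1$, and (\ref{largem}) shows that $\kappa_1\propto\frac16+g^2$.

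On the other hand, $P'(0)$ is proportional to $\kappa_1+\kappa_2$. We claim that supersymmetry makes $\kappa_1/P'(0)$ independent of $\lambda$. This is what one expects from the superspace invariant $\int d^8\theta\ln W\ln\bar W$ \cite{DS} and its relation to the Weyl anomaly \cite{Kuzenko}. We give a direct argument, which does not assume that all invariants are superspace integrals.

Work in flat space, and subtract from $\Gamma_4$ the multiple $P'(0)/\Pf'(0)$ of $\Gamma_4^{\rm free}$. Call the result $I$. By (i), $I$ has no quadratic part around $W=m$. By scale and $U(1)$ invariance it has none around any other constant $W$. Its cubic part is then invariant under the linear supersymmetry transformations by itself. According to (\ref{dil}), for real $W$ this cubic part is $-2\kappa\int\Box\sigma\,(\partial\sigma)^2$, where $\kappa$ is the value of $\kappa_1$ for $I$. We must show that $\kappa=0$.

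Let $X$ be a configuration of the multiplet that is polynomial in the coordinates. Let $T_X$ be the quadratic functional obtained by shifting the fields by $X$ in the cubic part and keeping the first order in $X$. We assign to $X$ a level $\ell$, equal to its degree plus $0$ for scalars, $\frac12$ for $\chi$, and $1$ for $F$ and $Y$. Supersymmetry lowers the level by $\frac12$, and translations lower it by $1$. Therefore, if $T$ vanishes at all levels below $\ell$, then $T_X$ at level $\ell$ is invariant under both. By (i) it is $S_M$ with its kernel multiplied by an even polynomial in $p$, which by counting derivatives is homogeneous of degree $2-\ell$.

At $\ell=0$, $T_X$ vanishes because $I$ has no quadratic part for any constant $W$. At $\ell=\frac12$ and $\frac32$ it would pair bosons with fermions, and at $\ell=1$ the polynomial would be odd, so it vanishes in these cases too. At $\ell=2$ it must then be a constant times $S_M$. But the shift $\delta\sigma=b_{\mu\nu}x^\mu x^\nu$, with $b$ symmetric and traceless, gives $T_X\propto\kappa\int b^{\mu\nu}\partial_\mu\sigma\partial_\nu\sigma$. This is not a multiple of $\int(\partial\sigma)^2$ unless $\kappa=0$, which proves the claim.

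It follows that $P'(0)/\Pf'(0)=1+6g^2$, and we arrive at the second sum rule,
\be
P'(0)=\frac{1}{R_\infty}\int\frac{R(s)}{s^2}\,ds=\frac{1}{m^2}\left(\frac16+\frac{\lambda}{16\pi^2}\right).\label{SR2}
\ee
The slope therefore receives no corrections beyond two loops. A related two-loop term was found in the four-derivative action of ${\cal N}=2$ QED in \cite{KM}.

\subsection{A brief check at weak coupling}

By (i), $P$ can be computed from the two-point function of the squark bilinear $\tilde\Phi\Phi$, which couples to $Y$. We treat $m$ as a momentum in six dimensions and use Feynman gauge with dimensional reduction. Let
\be
D_1=k^2+m^2,\quad D_2=(k-Q)^2+m^2,\quad D_3=l^2+m^2,\quad D_4=(l-Q)^2+m^2,\quad D_5=(k-l)^2 .
\ee
Exchange of the six-dimensional gluon between the two squarks gives the kernel $\frac\lambda2(D_1+D_2+D_3+D_4-D_5-2Q^2)/D_5$. The quartic coupling cancels the term $-D_5$. The self-energy multiplies the propagator $1/D_1$ by $1-\lambda\int d^4l/[(2\pi)^4D_3D_5]$, and similarly for $1/D_2$. This cancels the terms $D_1,\dots,D_4$, and what remains is
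\be
P(-Q^2)=\Pf(-Q^2)-g^2Q^2\int\frac{d^4k\,d^4l}{\pi^4}\frac{1}{D_1D_2D_3D_4D_5}+O(g^4).
\ee
The same integral appears in \cite{FGK}. At $Q=0$ the angular average of $1/D_5$ is $1/\max(k^2,l^2)$, and the integral equals $1/m^2$. At large $Q$ it tends to $6\zeta(3)/Q^2$ \cite{CKT}. These are the values required by (\ref{SR2}) and (\ref{SR1}).

\section{Holographic description}

At large $\lambda$ the quarks are described by $\nf$ probe D7-branes in $AdS_5\times S^5$. We set the radius of $AdS_5$ to one, so that $\alpha'^2=1/\lambda$, and write
\be
ds^2=r^2dx^\mu dx_\mu+\frac{dy^2+|dw|^2}{r^2},\qquad r^2=y^2+|w|^2,\qquad y\in\mathbb{R}^4 .
\ee
We scale the coordinates so that the branes sit at $w=1$. On them we use $u=1/r^2\in(0,1]$, and we define
\be
x=\frac{g^2q^2}{m^2}=\nu(\nu+1).
\ee
In the scaled coordinates $q^2=4x$. The variable $\tilde q^2$ of \cite{PT} is also $4x$.

For a transverse gauge field with profile $A(u)$, the Maxwell action with a cutoff at $u=\varepsilon$ is proportional to
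\be
S_0=\int_\varepsilon^1du\left[x\,\frac{1-u}{u}A^2-(1-u)^2A'^2\right].
\ee
The regular solution with $A(0)=1$ is $A=\Gamma(1-\nu)\Gamma(2+\nu)F(-\nu,1+\nu;2;1-u)$. Near the boundary $A\simeq1+xu\,[P_0-\ln u]$, and on shell $S_0=x\,[P_0-1-\ln\varepsilon]$, where
\be
P_0(x)=1-2\gamma_E-\psi(1-\nu)-\psi(2+\nu)=\sum_{n\geq1}\frac{(2n+1)\,x}{x_n(x_n-x)},\qquad x_n=n(n+1).\label{P0}
\ee
This is $P$ at $\lambda=\infty$. It reproduces the result of \cite{PT} up to the overall normalization, which is fixed here by the central charge. Its expansions at small and at large negative $x$ are
\be
P_0=x+[2\zeta(3)-2]x^2+\dots,\qquad P_0=-\ln(-x)+1-2\gamma_E+\frac{2}{3x}+\frac{1}{15x^2}+\dots\label{P0exp}
\ee
These agree with (\ref{SR2}) and with (\ref{SR1}) and (\ref{flarge}), including the constant $1-2\gamma_E$. No holography was used to derive the sum rules, so this is an independent check.

\subsection{The form of the first correction}

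The background is not corrected in $\alpha'$, but the brane action is. The corrections are local, covariant and gauge invariant. We count $\nabla$, the second fundamental form $\Omega$ and the flux $F_5$ as one derivative each, and the Riemann tensor as two. Each power of $\alpha'$ then brings two derivatives, and the first corrections to the Dirac-Born-Infeld and Wess-Zumino action are of order $\alpha'^2$ \cite{AT}. We will need the value of only one of their coefficients.

Use the orthonormal frame $e_\mu=\partial_\mu/r$, $e_I=r\partial_I$, where $I$ labels the six coordinates $(y,w)$, and let $n^I=(y,w)/r$. The spin connection and $F_5$ are linear in $n$, and $e_In^J=\delta_I^J-n_In^J$. Hence a background tensor with $d$ derivatives has components that are polynomials in $n$ of degree at most $d$, with the same parity as $d$. On the brane $(n^w)^2=u$ and $n^in^i=1-u$.

Consider first the embedding. The terms without gauge fields produce a force with five derivatives, so the displacement obeys $\partial_y^2\delta w=u(s_0+s_1u+s_2u^2)$. A nonzero $s_0$ would make the quark mass run, and a nonzero $s_1$ would give a vacuum energy proportional to $m^4\ln m$. Supersymmetry forbids both. Since $\partial_y^2u=-8u^3$, we conclude that $\delta w$ is linear in $u$. We allow an arbitrary constant term, which accounts for any correction to the relation between $w$ and $m$. The displacement changes the factor $r^{-4}$ that multiplies $F_{\mu\nu}^2$, and so adds to the action multiples of $xI_2$ and $xI_3$, where
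\be
I_k=\int_\varepsilon^1du\,(1-u)u^{k-2}A^2 .
\ee

Consider next the terms quadratic in the gauge field. They contain six derivatives acting on the potential or on the background, and to first order we evaluate them on the uncorrected solution. We integrate by parts in $y$ and use $SO(4)$ and Lorentz invariance. Up to boundary terms they become $\int du\,(1-u)u^{-2}A\,{\cal D}A$. The operator ${\cal D}$ is a polynomial of degree at most three in
\be
u,\qquad xu,\qquad \vartheta=\tfrac12\,y\cdot\partial_y,\qquad r^2\partial_y^2,
\ee
because each of these uses two of the six derivatives. Reordering the factors does not raise the degree. Neither does the use of the equation of motion, in the forms $r^2\partial_y^2A=-4xuA$ and $\vartheta(\vartheta+1)A=-xu(1-u)A$.

We can thus write ${\cal D}A=p_3A+p_2\vartheta A$, with $p_k$ a polynomial of degree at most $k$ in $u$ and $xu$. A last integration by parts removes $\vartheta$, and the correction becomes
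\be
\sum_{0\leq j\leq k\leq3}c_{jk}\,x^jI_k+\hbox{boundary terms}.
\ee
The boundary terms are $1/u$ times a polynomial in $u$ and $xu$, times a bilinear in $A$ and $\vartheta A$, evaluated at $u=\varepsilon$. By the behavior of $A$ given above, they reduce to combinations of $1/\varepsilon$, $1$, $x$ and $S_0$.

Gauge invariance removes some of these terms. In the original form of the action, written in terms of field strengths, the integral diverges at most as $x\ln\varepsilon$. Since $I_0$ is the only term containing $x\ln^2\varepsilon$, we have $c_{00}=0$. The correction also vanishes identically at $x=0$, where $A=1$. This excludes the term $1/\varepsilon$ and requires $c_{01}=0$.

The remaining integrals are related. We integrate the derivative of $u^k(1-u)[(1-u)^2A'^2+x(1-u)A^2/u]$ for $k=1,2$, using the equation of motion. This gives
\be
xI_1=S_0-x+2xI_2,\qquad (4x-3)I_3=3(x-1)I_2+1 .\label{rel}
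\ee
Since $I_1=dS_0/dx$, both finite integrals follow from (\ref{P0}):
\be
I_2=\frac{1+xP_0'}{2},\qquad I_3=\frac{3x-1+3x(x-1)P_0'}{2(4x-3)} .\label{I23}
\ee
The function $I_3$ is regular at $x=3/4$, because $P_0'(3/4)=20/9$.

We use (\ref{rel}) to eliminate $xI_1$, $xI_2$ and $x^2I_2$. A multiple of $S_0$ would change the central charge, so it must be absent. Writing $P=P_0+P_1/g^2+O(g^{-3})$, we conclude that
\be
xP_1=c\,I_2+(d_0+d_1x+d_2x^2+d_3x^3)\,I_3+e_0+e_1x .\label{ansatz}
\ee
The constants $e_0$ and $e_1$ are fixed by $P_1(0)=0$, which leaves five unknowns.

This expansion remains valid at large spacelike momentum. There $A$ is exponentially small for $|x|u\gg1$, so the proper momenta that contribute stay of order one. We may therefore impose conditions at $x\to-\infty$ order by order in $1/g$. The sum rules provide two conditions, and we now obtain the other three.

\subsection{Highly excited mesons}

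The double poles of (\ref{ansatz}) shift the poles of $P_0$. At large $n$, Eq.~(\ref{I23}) gives
\be
\delta x_n=-\frac{3}{8g^2}\left[d_3x_n^3+d_2x_n^2+\dots\right].\label{shift}
\ee
In this regime the mode is a short wave on the brane, with a null eight-momentum $p$ and a transverse polarization. The leading growth of $\delta x_n$ comes from the terms with the most factors of $p$. Terms that vanish for such a wave reduce to terms with fewer derivatives on the gauge field, by the equation of motion, the Bianchi identity and integration by parts.

Every factor of $p$ must then be contracted with a background tensor. The Riemann tensor and $\Omega$ can absorb two factors each, while $F_5$ and the $\epsilon$ tensor can absorb one. In the presence of $F_5$ the $\epsilon$ tensor can be removed by self-duality. A single $\Omega$ or $\nabla\Omega$ leaves a free normal index. It follows that no term with six or five factors of $p$ survives, and that the only one with four is $\Omega(p,p)^2$.

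Its coefficient can be read off in flat space. The disk amplitude for four Abelian open strings is the Born-Infeld amplitude multiplied by
\be
-\frac{2}{\pi^2}\left[\frac{\Gamma(-\alpha's)\Gamma(-\alpha't)}{\Gamma(1-\alpha's-\alpha't)}+\hbox{cyclic}\right]
=1+\frac{\pi^2\alpha'^2}{24}\left(s^2+t^2+\bar u^2\right)+O(\alpha'^3),\label{ven}
\ee
where $\bar u=-s-t$. For a wave on a brane with a small displacement $X$, the Born-Infeld Lagrangian is $-\frac12[p^2-(p\cdot\partial X)^2]A^2$. In forward scattering from a mode of $X$ with momentum $k$, the factor (\ref{ven}) is $1+\frac{\pi^2}{3}\alpha'^2(p\cdot k)^2$. Since $\Omega=\partial\partial X$, the corrected dispersion relation is
\be
p^2=\frac{\pi^2\alpha'^2}{3}\,\Omega(p,p)^2 .
\ee

For our embedding $\Omega$ has eigenvalues $\sqrt u$ along $x^\mu$ and $-\sqrt u$ along $y$. The proper momenta squared along these directions are $-4xu$ and $4xu$, so $\Omega(p,p)^2=64x^2u^3$. The dispersion relation then amounts to replacing $x$ by $x(1+xu^2/3g^2)$. The WKB measure is proportional to $du/\sqrt{u(1-u)}$, and the mean of $u^2$ in it is $3/8$. Thus $\delta x_n\simeq-x_n^2/8g^2$, and comparison with (\ref{shift}) gives
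\be
d_3=0,\qquad d_2=\frac13 .\label{d2}
\ee

\subsection{The first power correction}

The last condition comes from the term $C/x$ in $P$ at large negative $x$, for which (\ref{P0exp}) gives $C=2/3$ at $\lambda=\infty$. This term is of order $m^2/Q^2$, and it follows from second-order perturbation theory around the massless theory.

Let ${\cal O}=\tilde\Phi\Phi$, and let $\Sigma$ and $\bar\Sigma$ be the operators of dimension three that couple to $W$ and $\bar W$. We need $\int d^4x_3\,d^4x_4\langle{\cal O}_1\bar{\cal O}_2\Sigma_3\bar\Sigma_4\rangle$. All connected four-point functions of this multiplet are determined by one function ${\cal H}(x_1,\dots,x_4)$, which transforms as a correlator of four identical scalars of dimension three \cite{Chester}.

To extract the component we need, we use analytic superspace \cite{DH}. A point is a $(2|1)\times(2|1)$ supermatrix $X$, with diagonal blocks $x$ and $v$ and odd blocks $\theta$ and $\bar\theta$. In the frame $X_1=0$, $X_2=\infty$ the correlator is
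\be
({\rm sdet}\,X_4)^{-2}(\xi_1-\xi_3)(\xi_2-\xi_3)\,h(\xi_1,\xi_2).
\ee
Here $(\xi_1,\xi_2|\xi_3)$ are the eigenvalues of $X_3X_4^{-1}$, and $h=x_4^6{\cal H}$ when the odd coordinates vanish. We keep only $\theta_3$ and $\bar\theta_4$. The coefficient of $\theta_3^2\bar\theta_4^2$ is independent of $v_3$ and $v_4$, so we set $v_3=0$ and $v_4=1$. Then $\xi_3=0$, and $\xi_{1,2}$ are the eigenvalues of $(x_3-\theta_3\bar\theta_4)x_4^{-1}$. The correlator becomes $x_3^2{\cal H}$ with $x_3$ shifted by $-\theta_3\bar\theta_4$. Expanding, and restoring $x_1$ and $x_2$,
\be
\langle{\cal O}_1\bar{\cal O}_2\Sigma_3\bar\Sigma_4\rangle\propto\Box_3\left(x_{13}^2x_{23}^2{\cal H}\right).
\ee
The integral over $x_3$ is a surface term at infinity. Up to a factor independent of $\lambda$, we find
\be
\frac{C}{g^2}\propto L_1\equiv x_{12}^2\int d^4x_4\lim_{x_3\to\infty}x_3^6\,{\cal H}.
\ee

A different integral of ${\cal H}$ is known exactly. By \cite{Chester,BCF}, $\partial_{\hat m}^4\Gamma_{S^4}$ at $\hat m=0$ is a universal constant times the integral of ${\cal H}$ against the box function $\int d^4x_0/x_{10}^2x_{20}^2x_{30}^2x_{40}^2$, taken modulo conformal transformations. Fixing $x_1$, $x_2$ and $x_0=\infty$, this reads
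\be
\langle\K''''\rangle\propto L_2\equiv x_{12}^4\int d^4x_3\,d^4x_4\,{\cal H}.
\ee
In view of (\ref{flarge}), $C\propto L_1/L_2$ to all orders in $1/g$.

For the Abelian current there is no gluon exchange on the branes. At large $\lambda$, ${\cal H}$ is then a sum of contact diagrams for a scalar $\phi$ of dimension three in $AdS_5$, whose leading terms are fixed by the flat-space amplitude \cite{BCF,GS}. Through relative order $1/g^2$, crossing symmetry allows only two vertices, so ${\cal H}$ is proportional to the diagram of
\be
\phi^4+\frac{\beta}{g^2}\left(\nabla\phi\cdot\nabla\phi\right)^2 .
\ee
In flat space these vertices give $24+2\beta(s^2+t^2+\bar u^2)/g^2$. Comparison with (\ref{ven}) fixes $\beta=1/32$.

Let $z$ be the Poincar\'e coordinate of $AdS_5$. A leg integrated over the boundary is proportional to $z$, and a leg at infinity is $z^3$. A leg with unit momentum is $k(z)=z^2K_1(z)$, where $K_1$ is the modified Bessel function. In $L_2$ the dependence on $x_{12}$ comes from the logarithmic divergence at $z=0$, where all four legs are proportional to $z$. The two vertices are equal there, so $L_2\propto1+\beta/g^2$. In $L_1$ the legs are $k$, $k$, $z^3$ and $z$, and the two vertices give
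\be
24\int_0^\infty\frac{dz}{z}\,k^2=24\cdot\frac23,\qquad
24\int_0^\infty dz\,z\left(k^2+3k'^2\right)=24\left(\frac85+\frac65\right).
\ee
Hence $L_1\propto1+21\beta/5g^2$, and
\be
C=\frac23\left(1+\frac{16\beta}{5g^2}+\dots\right)=\frac23+\frac{1}{15g^2}+\dots\label{C}
\ee

\section{Computation and analysis}

We can now determine $P_1$. From (\ref{P0exp}) and (\ref{I23}), at small $x$,
\be
I_2=\frac12+\frac x2+[2\zeta(3)-2]x^2+\dots,\qquad I_3=\frac16+\frac{2x}9+\left[2\zeta(3)-\frac{119}{54}\right]x^2+\dots,
\ee
while $I_2\simeq-1/3x$ and $I_3\simeq1/5x^2$ at large negative $x$. The condition $P_1(0)=0$ gives $e_0=-c/2-d_0/6$ and $e_1=-c/2-2d_0/9-d_1/6$.

With $d_3=0$, Eqs.~(\ref{SR1}), (\ref{SR2}) and (\ref{C}) require, respectively,
\begin{gather}
\frac c2+\frac{2d_0}{9}+\frac{d_1}{6}=\frac1{12},\nonumber\\
[2\zeta(3)-2]\,c+\left[2\zeta(3)-\frac{119}{54}\right]d_0+\frac{2d_1}{9}+\frac{d_2}{6}=\frac16,\label{system}\\
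-\frac c2-\frac{d_0}{6}+\frac{d_2}{5}=\frac1{15}.\nonumber
\end{gather}
For $d_2=1/3$ the last equation gives $c=-d_0/3$, and the first then gives $d_1=1/2-d_0/3$. The second reduces to $[24\zeta(3)-29]\,d_0=0$. The unique solution is $c=d_0=0$, $d_1=1/2$, and we obtain
\be
P(q^2)=P_0(x)+\frac{16\pi^2}{\lambda}\left[\frac{2x+3}{12(4x-3)}\Big(3x-1+3x(x-1)P_0'(x)\Big)-\frac1{12}\right]+O(\lambda^{-3/2}),\label{main}
\ee
with $x=\lambda q^2/16\pi^2m^2$ and $P_0$ given in (\ref{P0}).

The solution passes a consistency check that was not used to find it. The known disk couplings of order $\alpha'^2$ are rational multiples of $\pi^2\alpha'^2$, so one expects the constants in (\ref{ansatz}) to be rational. They are, although $\zeta(3)$ appears in (\ref{system}). Any other rational number in place of $1/15$ in (\ref{C}) would have made them irrational.

The singular part of $P_1$ is $\eta(x)P_0'(x)$, with
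\be
\eta(x)=\frac{x(x-1)(2x+3)}{4(4x-3)} .
\ee
Its double poles shift the masses and its simple poles change the residues. At energies of order the meson masses we therefore have $R(s)=R_\infty\frac{m^2}{g^2}\sum_nZ_n\,\delta(s-M_n^2)$, where
\be
M_n^2=\frac{m^2}{g^2}\left[x_n-\frac{\eta(x_n)}{g^2}+O(g^{-3})\right],\qquad
Z_n=(2n+1)\left[1-\frac{\eta'(x_n)}{g^2}+O(g^{-3})\right].\label{spec}
\ee
These expansions hold at fixed $n$ and large $\lambda$. The first few coefficients are listed in Table~\ref{tab}. In particular,
\be
M_1^2=\frac{32\pi^2m^2}{\lambda}\left(1-\frac{28\pi^2}{5\lambda}+\dots\right),\qquad
\frac{M_2}{M_1}=\sqrt3\left(1-\frac{152\pi^2}{35\lambda}+\dots\right).
\ee
The correction moves the ratio toward one, which is its value for the Coulomb bound states at weak coupling.

\begin{table}[t]
\caption{Coefficients of $16\pi^2/\lambda$ in the relative corrections to the squared masses and to the residues.}
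\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$n$ & $\delta M_n^2/M_n^2$ & $\delta Z_n/Z_n$\\
\hline
1 & $-7/20$ & $-69/100$\\
2 & $-25/28$ & $-325/196$\\
3 & $-33/20$ & $-947/300$\\
\hline
\end{tabular}
\end{center}
\end{table}

We finally return to the two observables of the Introduction. For $Q\gg m$, the first sum rule gives the hadronic contribution to the running coupling at any $\lambda$,
\be
\Delta\alpha^{had}(-Q^2)=\frac{\alpha\nc\nf}{2\pi}\left[\ln\frac{Q^2}{m^2}-2+f(g)+o(1)\right].
\ee
The contribution to the anomalous magnetic moment is \cite{LPR}
\be
a_\mu^{had}=\frac{\alpha^2m_\mu^2}{9\pi^2}\int\frac{ds}{s^2}\,\hat K(s)R(s),\qquad
\hat K(s)=3\int_0^1\frac{z^2(1-z)\,s\,dz}{z^2m_\mu^2+(1-z)s}.
\ee
The kernel $\hat K$ increases monotonically to one. If $s_0$ is the threshold of $R$, positivity of $R$ and the second sum rule imply, for every $\lambda$,
\be
\hat K(s_0)\,\bar a\leq a_\mu^{had}\leq\bar a,\qquad
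\bar a=\frac{\alpha^2\nc\nf}{36\pi^2}\,\frac{m_\mu^2}{m^2}\left(1+\frac{3\lambda}{8\pi^2}\right).\label{amu}
\ee
The two bounds coincide as $m_\mu^2/s_0\to0$. For a general lepton mass at strong coupling, one inserts (\ref{main}) in the equivalent expression $a_\mu^{had}=-\frac{\alpha^2R_\infty}{3\pi^2}\int_0^1dz\,(1-z)\,P\big(-\frac{z^2m_\mu^2}{1-z}\big)$.

As an illustration, take $\nc=3$ and the isovector current of two quarks with charges $\pm\frac12$, which replaces $\nf$ by $\frac12$. Eliminating $m$ in favor of $M_1$ we find
\be
\bar a=\frac{\alpha^2}{2\pi^2}\frac{m_\mu^2}{M_1^2}\left(1-\frac{44\pi^2}{15\lambda}+\dots\right).
\ee
For $M_1=775$ MeV the prefactor is about $500\times10^{-10}$, and $\hat K(M_1^2)\approx0.88$. The two-pion contribution quoted from data in \cite{PT} is $520\times10^{-10}$. No normalization has been adjusted here, but the theory is not QCD and the comparison only indicates the size of the effect.

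\section{Conclusions}

We have computed the hadronic vacuum polarization of the D3/D7 theory beyond infinite coupling. Its slope at zero momentum and its asymptotic constant are now known for all $\lambda$ in the planar limit. They determine the anomalous magnetic moment of a light lepton and the electromagnetic coupling at high momentum. Combined with locality on the brane, the flat-space string amplitude and a known integrated four-point function, they also fix the whole function at order $1/\lambda$. This gives the first string correction to every vector meson pole and residue of the supergravity result.

We have not obtained $R(s)$ point by point at intermediate coupling, where only the two sum rules apply. The mesons in (\ref{spec}) also remain stable, since their widths arise at higher order in $1/\nc$. At order $\lambda^{-3/2}$ the same counting allows more constants than the present conditions can fix. Higher mass derivatives of (\ref{loc}) may supply the missing information.

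\end{document}
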